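\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\eps}{\varepsilon}

\title{Infinite solvable groups with the ISR property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countably infinite group of affine transformations of a field. We determine exactly when $G$ has the invariant von Neumann subalgebras rigidity (ISR) property, i.e., when all conjugation invariant von Neumann subalgebras of $L(G)$ come from normal subgroups. The property can hold only in characteristic two, and it does hold for the finitely presented metabelian group $\F_2[t^{\pm1},(1+t)^{-1}]\rtimes\mathbb{Z}^2$. These appear to be the first infinite solvable groups with the ISR property, and we show that every countable solvable group embeds in such a group. The main step is a description of all measurable factors of a class of algebraic actions containing Ledrappier's three-dot system.
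\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group, with group von Neumann algebra $L(G)$ and canonical unitaries $u_g$. A von Neumann subalgebra $P\subseteq L(G)$ is called \emph{invariant} if $u_gPu_g^*=P$ for all $g\in G$. Following Amrutam and Jiang \cite{aj}, we say that $G$ has the \emph{ISR property} if the only invariant subalgebras are the algebras $L(N)$ with $N\lhd G$.

This property was first established for higher rank lattices by Kalantar and Panagopoulos \cite{kp}, and then for groups with negative curvature in \cite{aj} and by Chifan, Das and Sun \cite{cds}. Jiang and Zhou \cite{jz} proved it for the finitary symmetric group, which is amenable, and Dudko and Jiang \cite{dj} found many more amenable examples. Recently, Amrutam, Klisse and Pagliero \cite{akp} proved it for all groups without mixed identities. They also showed that every countable amenable group embeds in a finitely generated amenable group with the ISR property.

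The basic obstruction comes from abelian normal subgroups. If such a subgroup $A$ does not have exponent two, then the fixed algebra of inversion in $L(A)$ is invariant and does not come from a subgroup \cite[Example 3.5]{aj}. The remaining case of exponent two was taken up by Amrutam, Dudko, Jiang and Skalski \cite{adjs}. They constructed a group with the ISR property which is an extension of an elementary abelian $2$-group by an inductive limit of symmetric groups. They also proved that the lamplighter group $\mathbb{Z}_2\wr\mathbb{Z}$ does not have the property.

Two questions are, to our knowledge, left open. The first is whether any infinite solvable group has the ISR property. Such a group satisfies a law and has a non-trivial abelian normal subgroup, so none of the positive results above applies. The argument in \cite{adjs} distinguishes elements of $A$ by their centralizers, whereas in a group of affine transformations of a field all non-trivial translations have the same centralizer.

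The second question belongs to ergodic theory. Invariant subalgebras of $L(A)$ are the same thing as measurable factors of the algebraic action on the dual group $\widehat A$. For higher rank actions by commuting automorphisms of tori and solenoids, the factors were classified by Einsiedler and Lindenstrauss \cite{el} using measure rigidity. On zero-dimensional groups measure rigidity fails \cite{ein1}. There are strong rigidity theorems for measurable maps between two such algebraic systems \cite{ks,bha,bs,ein2}, but we know of no description of arbitrary factors, even for Ledrappier's shift \cite{led}
\[X_L=\{x\in\F_2^{\mathbb{Z}^2}:~x_{m,n}+x_{m+1,n}+x_{m,n+1}=0~\text{for all}~m,n\}.\]

We answer the first question positively by classifying the groups with the ISR property inside $\Aff(K)=K\rtimes K^\times$, for an arbitrary field $K$. For a subgroup $H\le K^\times$, let $R_H$ and $K_H$ be the subring and the subfield of $K$ generated by $H$. In characteristic two, a \emph{circuit} of a subgroup $Q\le K^\times$ is a minimal non-empty finite subset of $Q$ with sum zero. Let $Q^\circ$ be the subgroup generated by all quotients $g/h$ with $g,h$ in a common circuit.

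\begin{thm}\label{thm: main}
Let $G\le\Aff(K)$ be countably infinite. Let $A=G\cap K$ be its group of translations and let $Q$ be its image in $K^\times$. Then $G$ has the ISR property if and only if the following conditions hold.
\begin{itemize}
\item[(i)] $K$ has characteristic two, $1$ is the only root of unity in $K_Q$, and $A$ spans a one-dimensional vector space over $K_Q$.
\item[(ii)] $Q$ contains a circuit, i.e., $Q$ is linearly dependent over $\F_2$.
\item[(iii)] Whenever $Q^\circ\le H\le Q$, $g\in Q\setminus H$ and $g^\ell\in H$ for a prime $\ell$, the element $g^\ell$ is not a norm from the field $K_H\otimes_{\F_2}\F_{2^\ell}$ to $K_H$.
\end{itemize}
\end{thm}

Condition (iii) is vacuous when $Q^\circ=Q$, but it cannot be omitted in general (Example \ref{ex: norm}). The lamplighter group fails only condition (ii), and adjoining one more multiplier repairs this.

\begin{cor}\label{cor: Baumslag}
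The finitely presented metabelian linear group
\[\Gamma=\F_2[t^{\pm1},(1+t)^{-1}]\rtimes\langle t,1+t\rangle\]
has the ISR property, while one of its subgroups of index four does not. For a countably infinite field $K$, the group $\Aff(K)$ has the ISR property if and only if $K^\times$ is torsion-free.
\end{cor}

Our answer to the second question is as follows. For an elementary abelian $2$-group $B$, call an automorphism of $L(B)$ \emph{signed} if it permutes the set $\{\pm u_b:b\in B\}$. It then has the form $u_b\mapsto\pm u_{\theta(b)}$, and we call $\theta\in\operatorname{Aut}(B)$ its \emph{linear part}. These are the automorphisms induced by affine homeomorphisms of $\widehat B$.

\begin{thm}\label{thm: factors}
Let $K$ be a countable field of characteristic two in which $1$ is the only root of unity, let $Q\le K^\times$ contain a circuit, and let $V$ be a countable vector space over $K$. Let $P\subseteq L(V)$ be a von Neumann subalgebra invariant under the automorphisms $\alpha_q:u_v\mapsto u_{qv}$, $q\in Q$. Then
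\[P=L(B)^F,\]
where $B\le V$ is a $Q$-invariant subgroup and $F$ is a group of signed automorphisms of $L(B)$ which is normalized by $Q$ and has finite orbits on $\{\pm u_b:b\in B\}$.

If moreover $V=K=K_Q$ and $Q$ satisfies condition (iii) of Theorem \ref{thm: main}, then $P=L(B_0)$ for a $Q$-invariant subgroup $B_0\le V$.
\end{thm}

The group $X_L$ is dual to $\F_2[t^{\pm1},(1+t)^{-1}]\subseteq\F_2(t)$. So every measurable factor of $X_L$ with its Haar measure is the quotient by a closed shift-invariant subgroup. The first part of the theorem also describes the factors of all Cartesian powers of $X_L$. It further leads to a solvable counterpart of the embedding theorem in \cite{akp}.

\begin{cor}\label{cor: embedding}
For every countable group $\Lambda$ there is a group $M\rtimes\Lambda$ with the ISR property such that $M$ is metabelian. It is finitely generated if $\Lambda$ is. In particular, every countable solvable group embeds in a finitely generated solvable group with the ISR property.
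\end{cor}

We do not classify metabelian groups with the ISR property outside $\Aff(K)$, and we do not treat factors in odd characteristic.

Here is an outline of the proof of Theorem \ref{thm: main}. Let $E$ be the conditional expectation onto an invariant subalgebra $P$. We have to show that the trace $\phi(g)=\|E(u_g)\|_2^2$ on $G$ takes only the values $0$ and $1$. By the character method of \cite{jz,dj}, it suffices to do this on $A$.

On $A$ we raise a circuit to its Frobenius powers. This is the mechanism behind the failure of multiple mixing in \cite{led}, and such non-mixing sequences were used for rigidity of equivariant maps by Bhattacharya \cite{bha}. It shows that $P\cap L(A)$ is closed under a pointwise product of Fourier coefficients. As in the theory of Schur rings \cite[Chapter IV]{wie}, each non-zero $E(u_a)$ is then a signed average over a finite set. Using the circuit a second time, we show that these finite sets are orbits of a group of automorphisms. The group is read off from the relatively independent joining, in the spirit of Veech \cite{veech}. Finally, an algebraic argument shows that a non-trivial group of this kind exists exactly when condition (iii) fails.

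\subsection*{Structure of the paper} Section \ref{section: preliminaries} reduces the ISR property to a statement about $L(A)$, records two obstructions, and proves two lemmas on fields. Section \ref{section: proofs} contains the proofs of the theorems and corollaries above.

\subsection*{Notations and conventions}
\begin{itemize}
\item Von Neumann subalgebras are unital. The canonical trace on $L(G)$ is $\tau$, and conditional expectations preserve $\tau$. We also view them as orthogonal projections on $\ell^2(G)$.
\item The Fourier coefficients of $f\in L(G)$ are $\hat f(g)=\tau(fu_g^*)$.
\item Subgroups of a vector space or a field are additive, unless they are stated to lie in $K^\times$.
\item In characteristic two, $R_H$ is the $\F_2$-span of $H$. Thus $H$-invariant subgroups are the same as $R_H$-submodules.
\end{itemize}

\section{Preliminaries}\label{section: preliminaries}

A \emph{trace} on a group $G$ is a positive definite class function with value $1$ at $e$. Let $P\subseteq L(G)$ be invariant, with conditional expectation $E$. Then $E$ commutes with conjugation by $G$, and
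\[\phi(g)=\tau(E(u_g)u_g^*)=\|E(u_g)\|_2^2\]
is a trace on $G$ by \cite[Proposition 3.2]{jz}. Put
\[N=\{g\in G:u_g\in P\},\qquad \Sigma=\{g\in G:E(u_g)\in\{0,u_g\}\}.\]
Then $N\lhd G$, the trace $\phi$ vanishes on $\Sigma\setminus N$, and $P=L(N)$ as soon as $\Sigma=G$.

The next proposition enlarges $\Sigma$. Its first case is a standard vanishing argument for traces, see \cite{bekka}, and \cite{dj} for its use in the present setting.

\begin{proposition}\label{prop: propagation}
Let $H\lhd G$ be contained in $\Sigma$. Let $C\le G$ be such that every element of $G\setminus\{e\}$ has infinitely many $C$-conjugates. If $g\in G$ satisfies $cgc^{-1}\in gH$ for all $c\in C$, then $g\in\Sigma$.
\end{proposition}
\begin{proof}
Case 1: there are $C$-conjugates $g_1,g_2,\ldots$ of $g$ in pairwise distinct cosets of $N$.

For $i\ne j$ we have $g_j^{-1}g_i\in H\setminus N$, so $\phi(g_j^{-1}g_i)=0$. In the GNS representation $(\pi,\xi)$ of $\phi$, the vectors $\pi(g_i)\xi$ are therefore orthonormal. Each has inner product $\phi(g)$ with $\xi$. Bessel's inequality gives $\phi(g)=0$, i.e., $E(u_g)=0$.

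Case 2: the stabilizer $C_0\le C$ of the coset $gN$ has finite index.

Set $w=E(u_g)u_g^*$. For $c\in C_0$, write $cgc^{-1}=gn$ with $n\in N$. Then
\[u_cwu_c^*=E(u_gu_n)u_n^*u_g^*=w.\]
All non-trivial $C_0$-conjugacy classes are infinite, so $w$ is a scalar. Since $E^2=E$, it is $0$ or $1$.
\end{proof}

\begin{cor}\label{cor: reduction}
Let $A\le M$ be normal subgroups of $G$ with $A$ and $M/A$ abelian. Suppose that every element of $G\setminus A$ has infinitely many $A$-conjugates, and that every non-trivial element of $A$ has infinitely many $M$-conjugates. If every $G$-invariant von Neumann subalgebra of $L(A)$ has the form $L(B)$ with $B\le A$, then $G$ has the ISR property.
\end{cor}
\begin{proof}
Let $P$ be invariant and write $P\cap L(A)=L(B)$. For $a\in A$, equivariance gives $E(u_a)\in L(A)'\cap L(G)=L(A)$. Hence $E(u_a)\in L(B)\subseteq P$, so $E(u_a)$ is the orthogonal projection of $u_a$ onto $L(B)$. This shows that $A\subseteq\Sigma$. Proposition \ref{prop: propagation} with $H=A$ and $C=M$ gives $M\subseteq\Sigma$. A second application with $H=C=M$ gives $\Sigma=G$.
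\end{proof}

We turn to obstructions.

\begin{definition}
Let a group $Q$ act on an abelian group $B$ by automorphisms. A \textbf{symmetry group} of $B$ is a subgroup of $\operatorname{Aut}(B)$ which is normalized by $Q$ and has finite orbits on $B$.
\end{definition}

The first part of the following lemma extends \cite[Example 3.5]{aj}. For the lamplighter group, the second part is in \cite{adjs}.

\begin{lem}\label{lem: obstructions}
Let $B\lhd G$ be abelian, and let $Q$ be the image of $G$ in $\operatorname{Aut}(B)$. In each of the following cases $G$ fails to have the ISR property.
\begin{itemize}
\item[(a)] $B$ has a non-trivial symmetry group $F$.
\item[(b)] $Q\ne\{1\}$, the group $B$ has exponent two, and $(qb)_{q\in Q}$ is an $\F_2$-basis of $B$ for some $b\in B$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The algebra $L(B)^F$ is invariant and contains $\sum_{c\in Fb}u_c$ for each $b\in B$. If it were the algebra of a subgroup, it would contain every $u_b$, and $F$ would be trivial.

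(b) Fix $1\ne s\in Q$, and consider the independent projections $p_q=\frac12(1-u_{qb})$. The products $p_qp_{qs}$, $q\in Q$, generate an invariant subalgebra $P$. Since $b$ lies in the Fourier support of $p_1p_s$, it suffices to show that $u_b\notin P$.

The algebra $P$ is the closed span of certain finite products $p_J=\prod_{q\in J}p_q$, in each of which $1\in J$ implies $s\in J$ or $s^{-1}\in J$. Put $y=u_b(1-p_s)(1-p_{s^{-1}})$. If $1\in J$, then $yp_J=0$. If $1\notin J$, then $\tau(yp_J)=0$ by independence. So $y$ is orthogonal to $P$, while $\tau(yu_b)>0$.
\end{proof}

We end this section with two facts on fields. The first is an elementary statement of a type familiar from the study of higher order mixing, cf.\ \cite{masser}.

\begin{lem}\label{lem: Frobenius}
Let $K$ be a field of characteristic two in which $1$ is the only root of unity. Let $g_1,\ldots,g_r\in K$ be linearly independent over $\F_2$, and let $v_1,\ldots,v_r$ be vectors in a $K$-vector space, not all zero. Then $\sum_i g_i^{2^n}v_i\ne0$ for all large $n$.
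\end{lem}
\begin{proof}
After applying a linear functional, we may assume that $v_i\in K$, and then that $K$ is finitely generated. Every transcendental element of $K$ has non-zero value under some discrete valuation. Hence the subfields $K^{2^l}$ of $2^l$-th powers have intersection $\F_2$.

We use induction on $r$, the case $r=1$ being clear. Suppose that the sum vanishes for infinitely many $n$. By induction no $v_i$ is zero, so we may assume $v_1=1$. If all $v_i$ lie in $\F_2$, then $(\sum_i v_ig_i)^{2^n}=0$, contrary to independence. Thus $v_j\notin K^{2^l}$ for some $j$ and $l$. Choose a $K^{2^l}$-linear map $\pi:K\to K^{2^l}$ with $\pi(1)=0$ and $\pi(v_j)\ne0$. Then $\sum_{i\ge2}g_i^{2^n}\pi(v_i)=0$ for infinitely many $n\ge l$, contrary to the induction hypothesis.
\end{proof}

\begin{lem}\label{lem: grading}
Let $K$ have characteristic two and let $H\le Q\le K^\times$. The sum $R_Q=\sum_{qH\in Q/H}qR_H$ is direct if and only if $Q^\circ\le H$.
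\end{lem}
\begin{proof}
The sum is direct exactly when every finite subset of $Q$ with sum zero meets each coset of $H$ in a set with sum zero. Every finite subset with sum zero is a disjoint union of circuits. So the condition holds exactly when each circuit lies in a single coset of $H$.
\end{proof}

\section{Proofs}\label{section: proofs}

Until the end of the proof of Theorem \ref{thm: factors}, we let $K,Q,V,P$ be as in that theorem and write $E:L(V)\to P$ for the conditional expectation. After rescaling, we fix a circuit $\{g_0,g_1,\ldots,g_r\}$ with $g_0=1$. Then $r\ge2$, any $r$ of these elements are linearly independent over $\F_2$, and
\begin{align}\label{eq: circuit}
g_0^{2^n}+g_1^{2^n}+\cdots+g_r^{2^n}=0\quad\text{for all}~n\ge0.
\end{align}

\begin{lem}\label{lem: Hadamard}
For $f_1,\ldots,f_r\in P$ there is $f\in P$ with $\hat f(v)=\hat f_1(v)\cdots\hat f_r(v)$ for all $v\in V$.
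\end{lem}
\begin{proof}
For arbitrary $f_i\in L(V)$, set $y_n=\prod_{i=1}^r\alpha_{g_i^{2^n}}(f_i)$. We claim that $\hat y_n(v)\to\prod_i\hat f_i(v)$ for each $v$.

Suppose first that the $f_i$ have finite Fourier support. Then $\hat y_n(v)$ is the sum of $\prod_i\hat f_i(v_i)$ over the tuples $(v_i)$ in the product of the supports with $\sum_{i=1}^r g_i^{2^n}v_i=v$. By \eqref{eq: circuit}, this equation reads $\sum_{i=1}^r g_i^{2^n}(v_i+v)=0$. By Lemma \ref{lem: Frobenius}, for large $n$ it forces $v_i=v$ for all $i$. This proves the claim in this case.

In general, replace each $f_i$ by its conditional expectation onto $L(U)$, for a large finite subgroup $U\le V$. Operator norms do not increase, so the resulting change in $y_n$ is small in $\|\cdot\|_2$, uniformly in $n$. The claim follows.

If all $f_i$ lie in $P$, then $(y_n)$ is a bounded sequence in $P$, and we take $f$ to be its weak limit.
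\end{proof}

Put $m(a,b)=\tau(E(u_a)u_b)$ and $D=\{a\in V:E(u_a)\ne0\}$. The $u_a$ are self-adjoint, so $m$ is real and symmetric. Every element of $P$ has Fourier support in $D$.

\begin{proposition}\label{prop: blocks}
For each $a\in D$ there are a finite set $T(a)\subseteq D$ containing $a$ and signs $\eps(a,b)=\pm1$, with $\eps(a,a)=1$, such that
\begin{align}\label{eq: block}
E(u_a)=\frac1{|T(a)|}\sum_{b\in T(a)}\eps(a,b)u_b.
\end{align}
Moreover, $E(u_b)=\eps(a,b)E(u_a)$ for all $b\in T(a)$.
\end{proposition}
\begin{proof}
Consider the self-adjoint operator on $\ell^2(V)$ given by multiplication by the function $b\mapsto m(a,b)^{r-1}$. By Lemma \ref{lem: Hadamard} with $f_2=\cdots=f_r=E(u_a)$, it preserves $P$. Hence it commutes with $E$. The vector $u_a$ is an eigenvector with eigenvalue $m(a,a)^{r-1}$, so the same is true of $E(u_a)$. That is,
\[m(a,b)^r=m(a,a)^{r-1}m(a,b)\quad\text{for all}~b\in V.\]
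Thus $m(a,b)\in\{0,\pm m(a,a)\}$, and the Fourier support $T(a)$ of $E(u_a)$ is finite. Now $m(a,a)=\|E(u_a)\|_2^2=|T(a)|\,m(a,a)^2$ gives \eqref{eq: block}.

For $b\in T(a)$, symmetry gives $m(a,a)=|m(a,b)|=m(b,b)$. This is the equality case of the Cauchy--Schwarz inequality for $E(u_a)$ and $E(u_b)$, and the last assertion follows.
\end{proof}

It follows that for $a\in D$, $b,c\in T(a)$ and $f\in P$,
\begin{align}\label{eq: consequences}
T(b)=T(a),\qquad \eps(a,c)=\eps(a,b)\eps(b,c),\qquad \hat f(b)=\eps(a,b)\hat f(a).
\end{align}
Since $E$ commutes with $\alpha_q$, we also have $qD=D$, $T(qa)=qT(a)$ and $\eps(qa,qb)=\eps(a,b)$ for $q\in Q$.

Call a family $a_1,\ldots,a_n\in D$ \emph{separated} if the addition map on $T(a_1)\times\cdots\times T(a_n)$ is injective. Subfamilies of separated families are separated.

\begin{lem}\label{lem: sums}
Let $a_1,\ldots,a_n$ be separated, with sum $a$. Then $a\in D$. Every $b\in T(a)$ has the form $\sum_ib_i$ with unique $b_i\in T(a_i)$, and $\eps(a,b)=\prod_i\eps(a_i,b_i)$. For every non-empty $I\subseteq\{1,\ldots,n\}$, the map $b\mapsto\sum_{i\in I}b_i$ sends $T(a)$ onto $T(\sum_{i\in I}a_i)$.
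\end{lem}
\begin{proof}
The element $f=\prod_iE(u_{a_i})\in P$ has Fourier coefficient $\prod_i\eps(a_i,b_i)/|T(a_i)|$ at $\sum_ib_i$, where $b_i\in T(a_i)$, and no other non-zero coefficients. In particular $\hat f(a)>0$, so $a\in D$. The statement about $b$ follows from the last identity in \eqref{eq: consequences}.

Let $I$ be a non-empty proper subset, and put $a'=\sum_{i\in I}a_i$ and $a''=\sum_{i\notin I}a_i$. By the first paragraph, $T(a')\subseteq\sum_{i\in I}T(a_i)$, and similarly for $a''$. So the pair $a',a''$ is separated and $T(a)\subseteq T(a')+T(a'')$. Thus our map sends $T(a)$ into $T(a')$. For any $b'\in T(a')$,
\[\tau\big(E(u_a)u_{b'}E(u_{a''})\big)=\tau\big(u_aE(u_{b'})E(u_{a''})\big)=\frac{\eps(a',b')}{|T(a')||T(a'')|}\ne0.\]
Hence $T(a)$ meets $b'+T(a'')$, which proves surjectivity.
\end{proof}

We refer to the last map as the \emph{projection onto $I$}. We now use the circuit for the second time.

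\begin{proposition}\label{prop: sequence}
There are distinct elements $h_0=1,h_1,h_2,\ldots$ of $Q$ with the following property. For each $a\in D$ there is $i_0\ge1$ such that, for all $b\in T(a)$ and all non-empty finite sets $I\subseteq\{0\}\cup\{i:i\ge i_0\}$,
\begin{align}\label{eq: moments}
m(h_Ia,h_Ib)=\frac{\eps(a,b)^{|I|}}{|T(a)|},\qquad\text{where}~h_I=\sum_{i\in I}h_i.
\end{align}
\end{proposition}
\begin{proof}
Write $V$ as an increasing union of finite subgroups $U_i$. Choose $n_1<n_2<\cdots$ inductively, and put $h_i=g_1^{2^{n_i}}$, so that for $i\ge1$:
\begin{itemize}
\item[(1)] the sum $\sum_{j=0}^{r-1}g_j^{2^{n_i}}U_i$ is direct;
\item[(2)] $h_iU_i\cap(h_0U_i+\cdots+h_{i-1}U_i)=\{0\}$.
\end{itemize}
Condition (1) holds for all large $n_i$ by Lemma \ref{lem: Frobenius}. Condition (2) holds for all large $n_i$ because $g_1$ has infinite order.

Given $a\in D$, choose $i_0$ with $T(a)\subseteq U_{i_0}$, and let $i\ge i_0$. By (1), the family $(g_j^{2^{n_i}}a)_{0\le j<r}$ is separated. By \eqref{eq: circuit}, its sum is $g_r^{2^{n_i}}a$, and
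\[T(g_r^{2^{n_i}}a)=g_r^{2^{n_i}}T(a)=\Big\{\sum_{j=0}^{r-1}g_j^{2^{n_i}}b:~b\in T(a)\Big\}.\]
Projecting onto $\{0,1\}$, we obtain
\begin{align}\label{eq: link}
T(a+h_ia)=\{b+h_ib:b\in T(a)\}.
\end{align}

Now let $I$ be as in the statement and put $J=I\cup\{0\}$. By (2), the family $(h_ia)_{i\in J}$ is separated. So each element of $T(h_Ja)$ has the form $\sum_{i\in J}h_ib_i$ with $b_i\in T(a)$. Projecting onto $\{0,i\}$ and using \eqref{eq: link} gives $b_i=b_0$ for every $i$. Projecting onto $\{0\}$ shows that every $b_0\in T(a)$ occurs. Projecting onto $I$ now gives $T(h_Ia)=h_IT(a)$, and this set has $|T(a)|$ elements because the family is separated. Finally, $\eps(h_Ia,h_Ib)=\eps(a,b)^{|I|}$ by Lemma \ref{lem: sums}.
\end{proof}

The next proposition explains condition (iii). It does not involve $P$.

\begin{proposition}\label{prop: norms}
Assume that $K=K_Q$. If $Q$ satisfies condition (iii) of Theorem \ref{thm: main}, then no $Q$-invariant subgroup of $K$ has a non-trivial symmetry group. If $Q$ does not satisfy (iii), then some $Q$-invariant subgroup of $R_Q$ has one.
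\end{proposition}
\begin{proof}
Let $F$ be a non-trivial symmetry group of a $Q$-invariant subgroup $B\le K$. In Steps 1--3 we show that (iii) fails. Step 4 proves the second assertion.

\textbf{Step 1}: we show that $F$ fixes no non-zero element of $B$.

Suppose that the $R_Q$-module $B^F$ is non-zero, and let $a\in B$. Since $K$ is the fraction field of $R_Q$, there is $0\ne f\in R_Q$ with $fa\in B^F$. Write $f=q_1+\cdots+q_s$ with linearly independent $q_i\in Q$. After dividing by $q_1$, we may assume $q_1=1$. For $\theta\in F$, set $\theta_{i,n}=q_i^{-2^n}\theta q_i^{2^n}\in F$. As $f^{2^n}a\in B^F$, we have
\[0=\theta(f^{2^n}a)+f^{2^n}a=\sum_{i=1}^sq_i^{2^n}\big(\theta_{i,n}(a)+a\big).\]
The elements $\theta_{i,n}(a)+a$ lie in a fixed finite set. By Lemma \ref{lem: Frobenius}, they all vanish for large $n$. Taking $i=1$ gives $\theta(a)=a$. So $F$ is trivial, a contradiction.

\textbf{Step 2}: we find a finite field acting on a subgroup of $B$.

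Choose a finite simple $F$-submodule $U\le B$. By Step 1, $|U|>2$. Let $B_1$ be the sum of all $F$-submodules of $B$ isomorphic to $U$, and let $H_1=\{q\in Q:qB_1=B_1\}$. The subgroups $qB_1$, $qH_1\in Q/H_1$, are distinct isotypic components, so their sum is direct.

Fix $0\ne b\in B_1$. Since $R_{H_1}b\subseteq B_1$, the sum $\sum_{qH_1}qR_{H_1}$ is also direct. For $b'\in B_1$ we have $fb'=f'b$ with $f,f'\in R_Q$ and $f\ne0$. Taking components in a coset of $H_1$ where $f$ has non-zero component, we find that $b'\in K_{H_1}b$. Thus $B_1\subseteq K_{H_1}b$.

Let $\mathcal S$ be the subring of $\operatorname{End}(B_1)$ generated by $F$. It acts faithfully and irreducibly on $U$. By Wedderburn's theorems, $\mathcal S\cong M_d(k)$ for a finite field $k$, and $\mathcal S\ne\F_2$ because $|U|>2$. The group $H_1$ acts on $\mathcal S$ by conjugation. A fixed element is an $R_{H_1}$-linear endomorphism of $B_1\subseteq K_{H_1}b$, so it is multiplication by an element of $K_{H_1}$. That element is algebraic over $\F_2$. Hence
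\begin{align}\label{eq: fixed ring}
\mathcal S^{H_1}=\{0,1\}.
\end{align}

Suppose that $k=\F_2$. By the Skolem--Noether theorem, $H_1$ acts through a homomorphism to $GL_d(\F_2)$. Its image is abelian, so it consists of fixed elements and is trivial by \eqref{eq: fixed ring}. Then $\mathcal S=\mathcal S^{H_1}=\F_2$, a contradiction. So the center $k$ of $\mathcal S$ contains $\F_{2^\ell}$ for some prime $\ell$. By \eqref{eq: fixed ring}, $H_1$ acts non-trivially on this subfield. The kernel $H$ of this action has index $\ell$ in $H_1$. Pick $g\in H_1\setminus H$.

\textbf{Step 3}: we show that $H$ and $g$ violate (iii).

The field $K_{H_1}=K_H[g]$ has degree at most $\ell$ over $K_H$, and the $K_H$-span of $B_1$ is $W=K_{H_1}b$. The $R_H$-linear action of $\F_{2^\ell}$ on $B_1$ extends to $W$. This makes $W$ a module over $K'=K_H\otimes_{\F_2}\F_{2^\ell}$, which is a field because $\F_2$ is algebraically closed in $K_H$. Counting dimensions, we get $\dim_{K'}W=1$ and $[K_{H_1}:K_H]=\ell$.

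In particular, $R_{H_1}=\bigoplus_{0\le i<\ell}g^iR_H$. Together with Step 2 and Lemma \ref{lem: grading}, this gives $Q^\circ\le H$. Multiplication by $g$ on $W$ is semilinear with respect to a generator $\sigma$ of $\operatorname{Gal}(K'/K_H)$. Write $gb=z\cdot b$ with $z\in K'$. Iterating, we find that $g^\ell=z\sigma(z)\cdots\sigma^{\ell-1}(z)$ is a norm.

\textbf{Step 4}: we construct a symmetry group when (iii) fails.

Let $H,g,\ell$ violate (iii). Define $K'$ as above, let $\sigma$ generate $\operatorname{Gal}(K'/K_H)$, and let $z\in K'$ have norm $g^\ell$. Put $H_1=\langle H,g\rangle$. By Lemma \ref{lem: grading}, the elements $1,g,\ldots,g^{\ell-1}$ form a basis of $K_{H_1}$ over $K_H$.

The $K_H$-linear map $w\mapsto z\sigma(w)$ on $K'$ has $\ell$-th power $g^\ell$. Letting $g$ act by this map turns $K'$ into a one-dimensional vector space over $K_{H_1}$. Identify this space with $K_{H_1}$. Multiplication by $\F_{2^\ell}$ on $K'$ becomes a $K_H$-linear action $\rho$ of $\F_{2^\ell}$ on $K_{H_1}$, with $g\rho(\zeta)g^{-1}=\rho(\sigma(\zeta))$.

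The subgroup $\sum_\zeta\rho(\zeta)R_{H_1}$ is invariant under $H_1$ and $\rho$, and it is finitely generated over $R_H$. Multiplying it by a suitable non-zero element of $R_H$, we obtain a non-zero subgroup $B_1\subseteq R_{H_1}$ with the same invariance. By Lemma \ref{lem: grading}, the sum $B=\sum_{qH_1}qB_1\subseteq R_Q$ is direct. The group
\[F=\prod_{qH_1\in Q/H_1}q\rho(\F_{2^\ell}^\times)q^{-1},\]
acting summand by summand, is a non-trivial symmetry group of $B$.
\end{proof}

We can now describe the factors.

\begin{proof}[Proof of Theorem \ref{thm: factors}]
Let $B$ be the subgroup generated by $D$. It is $Q$-invariant and $P\subseteq L(B)$. Let $F$ be the group of all signed automorphisms of $L(B)$ fixing $P$ pointwise. It is normalized by $Q$. By \eqref{eq: block}, the linear part of each element of $F$ preserves every $T(a)$, so $F$ has finite orbits on $\{\pm u_b:b\in B\}$. We must prove that $L(B)^F\subseteq P$.

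Identify $L(V)$ with $L^\infty(X)$, where $X=\widehat V$ carries Haar measure, so that each $u_v$ is a $\pm1$-valued character. Let $\lambda$ be the relatively independent joining over $P$. This is the probability measure on $X\times X$ given by
\[\int f(x)f'(y)\,d\lambda(x,y)=\tau(E(f)f').\]
Both marginals are Haar measure, and
\begin{align}\label{eq: joining}
\int|f(x)-f(y)|^2\,d\lambda(x,y)=2\|f-E(f)\|_2^2.
\end{align}
Take $(h_i)$ from Proposition \ref{prop: sequence}. For $a\in D$ and $b\in T(a)$, let $\Omega_{a,b}$ be the set of pairs $(x,y)$ such that
\begin{align}\label{eq: event}
u_{h_ia}(x)=\eps(a,b)u_{h_ib}(y)\quad\text{for $i=0$ and for all large $i$}.
\end{align}

\textbf{Step 1}: we show that $\lambda(\Omega_{a,b})=1/|T(a)|$.

Let $i_0$ be as in Proposition \ref{prop: sequence}. For $i=0$ or $i\ge i_0$, put $Z_i(x,y)=\eps(a,b)u_{h_ia}(x)u_{h_ib}(y)$. By \eqref{eq: moments}, each non-empty product of $Z_i$ with distinct indices has integral $1/|T(a)|$. For a set $J$ of $n$ such indices, we get
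\[\lambda(Z_i=1~\text{for all}~i\in J)=\int\prod_{i\in J}\frac{1+Z_i}2\,d\lambda=2^{-n}+\frac{1-2^{-n}}{|T(a)|}.\]
For an infinite set $J$ the probability is therefore $1/|T(a)|$. The set $\Omega_{a,b}$ is an increasing union of events of this form.

\textbf{Step 2}: we attach an element of $F$ to almost every pair $(x,y)$.

For $v\ne0$, the sequence $(u_{h_iv})_i$ is orthonormal, so it tends weakly to zero. Hence the set of $x$ for which $u_{h_iv}(x)$ is eventually constant is null. We discard the $\lambda$-null set of pairs in which $x$ or $y$ belongs to one of these countably many sets.

Suppose that a remaining pair $(x,y)$ lies in $\Omega_{a_j,b_j}$ for $1\le j\le n$. Multiplying the identities \eqref{eq: event} for large $i$, we see that
\begin{align}\label{eq: relations}
\sum_ja_j=0\iff\sum_jb_j=0,\quad\text{and in this case}~\prod_j\eps(a_j,b_j)=1.
\end{align}
Taking $n=2$ and $a_1=a_2=a$ shows that the sets $\Omega_{a,b}$, $b\in T(a)$, are disjoint up to null sets. By Step 1, they cover almost all of $X\times X$.

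Thus for almost every $(x,y)$ and every $a\in D$, there is a unique $\theta(a)\in T(a)$ with $(x,y)\in\Omega_{a,\theta(a)}$. By \eqref{eq: relations}, $\theta$ extends to an injective endomorphism of $B$, and $a\mapsto\eps(a,\theta(a))$ extends to a character of $B$. The map $\theta$ permutes each finite set $T(a)$, so it is onto. We obtain a signed automorphism $\beta=\beta_{x,y}$ of $L(B)$ with
\[\beta(u_a)=\eps(a,\theta(a))u_{\theta(a)}\quad\text{for}~a\in D.\]
By \eqref{eq: block} and \eqref{eq: consequences}, $\beta$ fixes every $E(u_a)$. These elements span a $\|\cdot\|_2$-dense subspace of $P$, so $\beta\in F$.

\textbf{Step 3}: we show that $L(B)^F\subseteq P$.

The case $i=0$ of \eqref{eq: event} says that $u_a(x)=\beta_{x,y}(u_a)(y)$ for $a\in D$. Hence $f(x)=\beta_{x,y}(f)(y)$ for every $f\in L(B)$ with finite Fourier support. If such an $f$ is fixed by $F$, then $f(x)=f(y)$ almost everywhere, and $f\in P$ by \eqref{eq: joining}. Since $F$ has finite orbits, these elements are $\|\cdot\|_2$-dense in $L(B)^F$. Therefore $P=L(B)^F$.

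For the last assertion, note that the linear parts of the elements of $F$ form a symmetry group of $B$. Under the additional hypotheses it is trivial by Proposition \ref{prop: norms}. Then $F$ only multiplies each $u_b$ by signs, and $P=L(B_0)$ with $B_0=\{b\in B:u_b~\text{is fixed by}~F\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
An element $x\mapsto qx+c$ of $G$ acts on $A$ by conjugation as multiplication by $q$. So every $Q$-invariant subgroup of $A$ is normal in $G$.

Assume first that $G$ has the ISR property. Then $G$ is not abelian. Otherwise $L(G)$ would be diffuse and abelian, and a projection of trace $1/3$ would generate an invariant subalgebra not coming from a subgroup. Hence $Q\ne\{1\}$, and we may fix $0\ne a\in A$. We apply Lemma \ref{lem: obstructions}(a) three times.
\begin{itemize}
\item If the characteristic were not two, then $\{\pm1\}$ would be a non-trivial symmetry group of $A$.
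\item Suppose that $\zeta\ne1$ is a root of unity in $K_Q$. The $R_Q$-module $R_Q[\zeta]$ is finitely generated, so $dR_Q[\zeta]\subseteq R_Q$ for some $0\ne d\in R_Q$. Then $\langle\zeta\rangle$ is a non-trivial symmetry group of $dR_Q[\zeta]a\subseteq A$.
\item Suppose that $a'\in A\setminus K_Qa$. Then exchanging the summands of $R_Qa\oplus R_Qa'$ gives a symmetry group of order two.
\end{itemize}
This proves (i). Condition (ii) follows from Lemma \ref{lem: obstructions}(b) applied to $R_Qa$. If (iii) failed, Proposition \ref{prop: norms} would give a $Q$-invariant subgroup of $R_Qa\subseteq A$ with a non-trivial symmetry group, again contradicting Lemma \ref{lem: obstructions}(a).

Conversely, assume (i)--(iii). Then $Q$ is non-trivial and torsion-free, so every non-zero element of $A$ has infinitely many conjugates, and $A$ is infinite. For $q\ne1$, conjugating $x\mapsto qx+c$ by $a\in A$ gives $x\mapsto qx+c+(1-q)a$. So every element of $G\setminus A$ has infinitely many $A$-conjugates. By Theorem \ref{thm: factors}, applied to the field $K_Q$ and the one-dimensional space spanned by $A$, every $G$-invariant von Neumann subalgebra of $L(A)$ comes from a subgroup. Corollary \ref{cor: reduction} with $M=G$ completes the proof.
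\end{proof}

It remains to prove the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor: Baumslag}]
The group $\Gamma$ is the reduction modulo two of Baumslag's finitely presented metabelian group \cite{baumslag}, obtained by adding the single relation $a^2=e$:
\[\Gamma=\langle a,s,t\mid a^2=[s,t]=[a,a^t]=e,~a^s=aa^t\rangle.\]
Here $Q=\langle t,1+t\rangle$ and $K_Q=\F_2(t)$. The set $\{1,t,1+t\}$ is a circuit, so $Q^\circ=Q$ and Theorem \ref{thm: main} applies. For the index four subgroup with multipliers $H=\langle t^2,(1+t)^2\rangle$, the translations span a two-dimensional space over $K_H=\F_2(t^2)$. So this subgroup fails (i).

For $\Aff(K)$, condition (i) says precisely that $K^\times$ is torsion-free, since this forces $-1=1$. In that case $\{1,q,1+q\}$ is a circuit for every $q\ne0,1$. So (ii) holds and $Q^\circ=Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: embedding}]
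Let $K=\F_2(t_\gamma:\gamma\in\Lambda)$ be a field of rational functions, on which $\Lambda$ acts by translating the indices. Let $Q$ be generated by all $t_\gamma$ and $1+t_\gamma$, and put
\[A=R_Q,\qquad M=A\rtimes Q,\qquad G=M\rtimes\Lambda.\]
Then $K_Q=K$ and $Q^\circ=Q\ne\{1\}$. By Theorem \ref{thm: factors}, every $Q$-invariant von Neumann subalgebra of $L(A)$ comes from a subgroup. Every non-zero element of $A$ has an infinite $Q$-orbit.

An element of $G\setminus A$ acts on $A$ by $a\mapsto q\gamma(a)$ with $(q,\gamma)\ne(1,e)$. We claim that its fixed subgroup has infinite index. This is clear for $\gamma=e$. If $\gamma\ne e$ and the index were finite, there would be two distinct non-zero fixed elements $f,f'\in\F_2[t_e]$. Then $\gamma$ would fix the non-constant rational function $f/f'$ of $t_e$, which is impossible. Hence $G$ has the ISR property by Corollary \ref{cor: reduction}.

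The group $G$ is generated by $\Lambda$, the translation by $1$, and the multipliers $t_e$ and $1+t_e$. The last assertion follows because every countable solvable group embeds in a two-generator solvable group \cite{nn}.
\end{proof}

\begin{example}\label{ex: norm}
Condition (iii) does not follow from (i) and (ii), even for finitely generated groups. In $\F_2(t)$, put $g=1+t+t^2$ and
\[Q=\langle t^2,1+t^2,g\rangle,\qquad H=\langle t^2,1+t^2,g^2\rangle.\]
The group $R_Q\rtimes Q$ satisfies (i) and (ii). Since $g\notin K_H=\F_2(t^2)$, we have $R_Q=R_H\oplus gR_H$, so $Q^\circ\le H$ by Lemma \ref{lem: grading}. For $\omega\in\F_4\setminus\F_2$,
\[g^2=(t^2+\omega)(t^2+\omega^2)\]
is a norm from $\F_4(t^2)$. Hence $R_Q\rtimes Q$ does not have the ISR property.
\end{example}

\begin{thebibliography}{99}

\bibitem{adjs} T. Amrutam, A. Dudko, Y. Jiang and A. Skalski, \emph{Invariant subalgebras rigidity for von Neumann algebras of groups arising as certain semidirect products}, arXiv:2507.12824.

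\bibitem{aj} T. Amrutam and Y. Jiang, \emph{On invariant von Neumann subalgebras rigidity property}, J. Funct. Anal. \textbf{284} (2023), 109804.

\bibitem{akp} T. Amrutam, M. Klisse and M. Pagliero, \emph{Inner $\mathrm{C}^*$-selfless groups}, arXiv:2610.40198.

\bibitem{baumslag} G. Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

\bibitem{bekka} B. Bekka, \emph{Operator-algebraic superrigidity for $SL_n(\mathbb{Z})$, $n\ge3$}, Invent. Math. \textbf{169} (2007), 401--425.

\bibitem{bha} S. Bhattacharya, \emph{Higher order mixing and rigidity of algebraic actions on compact abelian groups}, Israel J. Math. \textbf{137} (2003), 211--221.

\bibitem{bs} S. Bhattacharya and K. Schmidt, \emph{Homoclinic points and isomorphism rigidity of algebraic $\mathbb{Z}^d$-actions on zero-dimensional compact abelian groups}, Israel J. Math. \textbf{137} (2003), 189--209.

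\bibitem{cds} I. Chifan, S. Das and B. Sun, \emph{Invariant subalgebras of von Neumann algebras arising from negatively curved groups}, J. Funct. Anal. \textbf{285} (2023), 110098.

\bibitem{dj} A. Dudko and Y. Jiang, \emph{A character approach to the ISR property}, arXiv:2410.14517.

\bibitem{ein1} M. Einsiedler, \emph{Invariant subsets and invariant measures for irreducible actions on zero-dimensional groups}, Bull. London Math. Soc. \textbf{36} (2004), 321--331.

\bibitem{ein2} M. Einsiedler, \emph{Isomorphism and measure rigidity for algebraic actions on zero-dimensional groups}, Monatsh. Math. \textbf{144} (2005), 39--69.

\bibitem{el} M. Einsiedler and E. Lindenstrauss, \emph{Rigidity properties for commuting automorphisms on tori and solenoids}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 691--736.

\bibitem{jz} Y. Jiang and X. Zhou, \emph{An example of an infinite amenable group with the ISR property}, Math. Z. \textbf{307} (2024), arXiv:2312.08061.

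\bibitem{kp} M. Kalantar and N. Panagopoulos, \emph{On invariant subalgebras of group $C^*$ and von Neumann algebras}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 3341--3353.

\bibitem{ks} B. Kitchens and K. Schmidt, \emph{Isomorphism rigidity of irreducible algebraic $\mathbb{Z}^d$-actions}, Invent. Math. \textbf{142} (2000), 559--577.

\bibitem{led} F. Ledrappier, \emph{Un champ markovien peut \^etre d'entropie nulle et m\'elangeant}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{287} (1978), A561--A563.

\bibitem{masser} D. W. Masser, \emph{Mixing and linear equations over groups in positive characteristic}, Israel J. Math. \textbf{142} (2004), 189--204.

\bibitem{nn} B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{veech} W. A. Veech, \emph{A criterion for a process to be prime}, Monatsh. Math. \textbf{94} (1982), 335--341.

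\bibitem{wie} H. Wielandt, \emph{Finite permutation groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
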